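# ESTIMATING FAILURE PROBABILITIES ON $C([0,1]^d)$ BEYOND THE MAX-STABLE DOMAIN OF ATTRACTION

Claude

*Autonomous unpublished manuscript*

We observe $n$ independent copies of a continuous random field with unknown marginals and unknown dependence, and estimate the probability that the field exceeds, somewhere, a barrier lying far above the data. The domain of attraction condition is replaced by a local version that also admits asymptotically independent fields. One estimator, which lifts the observed extremes and shrinks them in space, has vanishing relative error simultaneously for all barriers with failure probability between $n^{-\lambda}$ and $n^{-1}$, for every $\lambda$. No estimator can go beyond such powers of $n$. The main tool is a stability property that takes over the role of the homogeneity of the exponent measure. The conditions are verified for Gaussian fields, Gaussian mixtures and inverted Brown–Resnick fields.

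**1. Introduction.** Extreme value statistics for continuous processes was set up by de Haan and Lin [8, 9]. Einmahl and Lin [14] proved the asymptotic normality on $C[0,1]$ of the marginal estimators, and tail dependence estimators were treated in [15]. The aim of [9] and [14] was to estimate the probability of a failure that has never been observed. The standard example is a long dike with profile $f$ and $n$ water level curves that all stay well below it. One wants the probability that the next curve exceeds $f$ somewhere, and ultimately the cheapest profile that meets a safety standard. The classical method lifts the most extreme observations until they reach $f$ and corrects for the lift by homogeneity; see [10, 13] for vectors and [7, Chapter 10] and [16] for processes.

That method assumes that the spatial extent of an extreme does not depend on its height. Environmental extremes, however, typically become more localized as they become higher, and so do those of Gaussian fields. Such asymptotically independent processes are excluded by the domain of attraction condition on $C[0,1]$. This is a main reason why Huser, Opitz and Wadsworth [18] advise against max-stable models. The alternatives in use, such as [17, 19, 21, 25], rest on parametric dependence models.

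Some nonparametric results exist under asymptotic independence. Failure probabilities are estimated in dimension two in [12]. De Valk [11] reaches probabilities of order $n^{-\lambda}$ in finite dimensions, with consistency on the logarithmic scale. The work closest to ours is that of Cotsakis, Di Bernardino and Opitz [4, 5] and of Campbell, Di Bernardino and Opitz [3]. They describe the decrease of the size of excursion sets by a scaling index, estimate that index and extrapolate summaries of the size.

In this paper we estimate the failure probabilities themselves, with relative error tending to zero, without knowing whether the field is asymptotically dependent or independent. The result is uniform over barriers of arbitrary shape, so the barrier may be chosen after seeing the data. It also covers the distribution of the damage given a failure. We know of no earlier result giving vanishing relative error at probabilities $n^{-\lambda}$, $\lambda>1$, for a nonparametric class of asymptotically independent processes.

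We turn to the precise setting. Let $T=[0,1]^d$, let $\|\cdot\|$ be the supremum norm, and let $\xi,\xi_1,\xi_2,\ldots$ be i.i.d. in $C(T)$ with marginal distribution functions $F_t$. We assume that

$$F_t\text{ is continuous, strictly increasing where }0<F_t<1,\text{ and }P\{F_t(\xi(t))<1\text{ for all }t\}=1. \tag{1}$$

Then $X(t)=-\log(1-F_t(\xi(t)))$ is a continuous field with standard exponential marginals. Its law is denoted by $P_X$. Put $Q_t(v)=F_t^{\leftarrow}(1-e^{-v})$ for $v>0$ and $Q_t(v)=-\infty$ for $v\le0$. With $T_j$ the edge of $T$ on the $j$th coordinate axis, let

$$\theta(v)=e^vP\Big\{\sup_TX>v\Big\},\qquad \theta_j(v)=e^vP\Big\{\sup_{T_j}X>v\Big\}.$$

A *barrier* is any function $f:T\to(-\infty,\infty]$. Write

$$p(f)=P\{\xi(t)>f(t)\text{ for some }t\},\qquad b_f(t)=-\log(1-F_t(f(t))),\qquad y(f)=\inf_Tb_f.$$

If $0<y(f)<\infty$, then

$$e^{-y(f)}\le p(f)\le\theta(y(f))e^{-y(f)}. \tag{2}$$

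A *damage functional* is a nondecreasing map $D:[0,\infty)^T\to[0,1]$ with $D(0)=0$, and we set $p(f,D)=ED((\xi-f)_+)$. The choice $D(h)=1\{h\ne0\}$ gives $p(f)$. Other choices give the probability that the volume, area or depth of the overflow exceeds a given amount. Statements about expectations of nonmeasurable maps are meant for both the upper and the lower integral.

We write $\mu g=\int g\,d\mu$. For measures on $C(T)$ that are finite outside each neighborhood of $0$, convergence means convergence of $\mu g$ for all bounded continuous $g$ vanishing near $0$. The dependence part of the domain of attraction condition in [8, 14] reads

$$e^vP\{e^{X-v}\in\cdot\}\to\nu\qquad\text{as }v\to\infty. \tag{3}$$

It forces $\theta$ to be bounded. The following result of Pickands [22] (see also [23]) shows how it fails for Gaussian processes.

THEOREM 1.1. *Let $d=1$ and let $\xi$ be stationary Gaussian with correlation $r(t)=1-|t|^\alpha+o(|t|^\alpha)$ as $t\to0$, where $0<\alpha\le2$, and $r(t)<1$ for $t\ne0$. Then $\theta(v)\sim H_\alpha(2v)^{1/\alpha}$ for a constant $H_\alpha\in(0,\infty)$.*

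Here excursions above $v$ have width of order $v^{-1/\alpha}$. We therefore allow a width $q_j:(0,\infty)\to(0,1]$ along each axis, and assume that

$$q_j\text{ is nonincreasing, regularly varying with index }-\kappa_j\le0,\text{ and either }q_j\equiv1\text{ or }q_j\to0. \tag{4}$$

Put $|s|_v=\max_j|s_j|/q_j(v)$. For a box $K=\prod_j[t_j,t_j+\ell_j]\subset T$, with corner $t_K=(t_j)_j$, define

$$\chi_K(s)=(t_j+\ell_js_j)_j,\quad s\in T,\qquad \nu_{K,v}=e^vP\{e^{X\circ\chi_K-v}\in\cdot\}.$$

Instead of (3) we assume that there are measures $\nu_{t,L}$ such that

$$\nu_{K,v}\to\nu_{t,L}\quad\text{whenever }v\to\infty,\ t_K\to t\text{ and }\ell_j/q_j(v)\to L_j\in(0,\infty)\text{ for all }j, \tag{5}$$

and that

$$\lim_{M\to\infty}\limsup_{v\to\infty}\sup_{t\in T}P\{X(s)>v\text{ for some }s\text{ with }|s-t|_v>M\mid X(t)>v\}=0. \tag{6}$$

Neither the $q_j$ nor the $\nu_{t,L}$ are known. Local limits like (5) go back to [22, 2, 1]; see also [20]. Condition (6) is a version of the anticlustering condition of [6]. Regular variation of the width is the model used in [3, 4].

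We now define the estimator. Fix $a\in(0,1)$ and put, *throughout*, $x=a\log n$. Let $P_n$ be the empirical measure of the standardized fields $X_1,\ldots,X_n$, and let $\hat P_n$ be that of their rank versions

$$\hat X_i(t)=-\log\big(n^{-1}\#\{l\le n:\xi_l(t)\ge\xi_i(t)\}\big).$$

Take numbers $\rho_j\ge1$ and integers $m_j\ge1$. For each integer vector $i$ with $0\le i_j<m_j$, cut the $j$th side of $T$ at those points $(z+i_j/m_j)/(m_j\rho_j)$, $z\in\mathbb Z$, that lie in $(0,1)$. This gives a partition $\mathcal W_i$ of $T$ into boxes, called *windows*. For each window $W$ choose closed boxes $W\subset W'\subset W''\subset T$, where $W'$ has sides $1/(m_j\rho_j)$ and $W''$ has sides $1/m_j$. The map $\varphi_W=\chi_{W''}\circ\chi_{W'}^{-1}$ stretches the $j$th coordinate by the factor $\rho_j$ and moves it by at most $1/m_j$. It leaves that coordinate unchanged if $\rho_j=m_j=1$.

Let $b:T\to(0,\infty]$. A *$b$-functional* is a nondecreasing map $\Psi:[-\infty,\infty)^T\to[0,1]$ such that $\Psi(h)$ depends only on $h\vee b$ and vanishes if $h\le b$. Write $h^W$ for the function equal to $h$ on $W$ and to $-\infty$ elsewhere, and put $y_W=\inf_Wb$. For $\mu=P_X$ or $\mu=\hat P_n$, define

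$$\Lambda_\mu(b,\Psi)=\frac1{m_1\cdots m_d}\sum_i\sum_{W\in\mathcal W_i}e^{x-y_W}\int\Psi\big((h\circ\varphi_W+y_W-x)^W\big)\,\mu(dh), \tag{7}$$

omitting terms with $y_W=\infty$. Thus, in each window, the paths are shrunk and then lifted from level $x$ to the barrier. If all $\rho_j=m_j=1$, this is classical lifting.

Finally, we need univariate estimators $\hat Q_t$ and $\hat\theta_j>0$ on $[x,\infty)$; explicit choices are given in Section 2. We take $\hat Q_t$ continuous and nondecreasing on $[x,\infty)$, and equal to $-\infty$ below $x$. Given $f$ and $D$, put

$$\hat b(t)=\sup\{v:\hat Q_t(v)\le f(t)\},\qquad\hat y=\inf_T\hat b,\qquad\hat\Psi(h)=D\big(t\mapsto(\hat Q_t(h(t))-f(t))_+\big),$$

$$(\rho_j,m_j)=\begin{cases}(1,1),&\text{if }\hat\theta_j(\hat y)\le\hat\theta_j(x)+1,\\[2pt] \big(\hat\theta_j(\hat y)/\hat\theta_j(x),\ \lceil\hat\theta_j(x)^{1/2}\rceil\big),&\text{otherwise.}\end{cases} \tag{8}$$

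The estimator is

$$\hat p(f,D)=\Lambda_{\hat P_n}(\hat b,\hat\Psi), \tag{9}$$

read as $0$ if $\hat y=\infty$. We write $\hat p(f)$ when $D(h)=1\{h\neq0\}$.

Section 2 contains the results and the examples, and Section 3 the proofs.

**2. Main results.** We begin with the stability property on which everything else rests. Put $\pi(b)=P\{X(t)>b(t)\text{ for some }t\}$.

THEOREM 2.1. *Assume* (1) *and* (4)–(6). *There is an event of probability one on which the following holds. Let $b$, a $b$-functional $\Psi$ and the $\rho_j,m_j$ depend on $n$ in any way such that $y=\inf_Tb\in[x,\infty)$ and, for each $j$,*

$$\frac{\rho_jq_j(y)}{q_j(x)}\to1,\qquad\Big(\frac1{m_j}+m_jq_j(x)\Big)1\{\rho_jm_j>1\}\to0. \tag{10}$$

*Then, both for $\mu=P_X$ and for $\mu=\hat P_n$,*

$$\Lambda_\mu(b,\Psi)=E\Psi(X)+o(\pi(b)). \tag{11}$$

No regularity of $b$ is required. It may oscillate on the scale of the excursions, be finite only on a fractal, or concentrate the risk at the boundary of $T$. There is no upper bound on $y$.

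COROLLARY 2.2. *Under the same conditions, $\theta(v)\prod_jq_j(v)$ and each $\theta_j(v)q_j(v)$ have positive finite limits as $v\to\infty$.*

So the shrinking factors can be read off from $d$ univariate tails. Our main result reduces the whole infinite-dimensional problem to these tails and the marginal ones.

THEOREM 2.3. *Assume* (1) *and* (4)–(6), *and let $y_n\ge x+1$. Suppose that almost surely there are $\eta_n\to0$ such that, for large $n$, all $t$, all $j$ and all $v\in[x,2y_n]$,*

$$Q_t(v-\eta_n)\le\hat Q_t(v)\le Q_t(v+\eta_n),\qquad|\hat\theta_j(v)/\theta_j(v)-1|\le\eta_n. \tag{12}$$

*Then, almost surely,*

$$\sup_{f:\ x+1\le y(f)\le y_n}\ \sup_D\ \frac{|\hat p(f,D)-p(f,D)|}{p(f)}\to0. \tag{13}$$

The tails in (12) are themselves failure probabilities, of barriers that are finite only at a point or only on an edge. So no method can avoid estimating them.

We next give estimators satisfying (12). As in [11], we use levels whose distance is a multiple of $\log n$. Let $\tilde\theta_j(v)=e^v\hat P_n\{h:\sup_{T_j}h>v\}$ and

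$$\hat\kappa_j=\log_2\frac{\tilde\theta_j(x)}{\tilde\theta_j(x/2)},\qquad\hat\theta_j(v)=\tilde\theta_j(x)(v/x)^{\hat\kappa_j}. \tag{14}$$

For the marginals, fix an integer $N$. Let $\mathcal E_N$ consist of the functions $\sum_{i=1}^Nc_iv^{a_i}(\log v)^{l_i}$ with $c_i\in\mathbb R$, $|a_i|\le N$ and $l_i\in\{0,\ldots,N\}$. Assume that there are $\psi_t\in\mathcal E_N$ such that, uniformly in $t$ as $v\to\infty$,

$$\log Q_t(v)=\psi_t(v+o(1)),\qquad\psi_t'(v)>0,\qquad v|\psi_t''(v)|\le N\psi_t'(v). \tag{15}$$

This covers heavy tails $Q_t(v)\sim c(t)v^{\beta(t)}e^{\gamma(t)v}$ with a positive extreme value index function $\gamma$. By the usual quantile expansions it also covers normal, lognormal, gamma, Gumbel and Weibull marginals. In each case the parameters may vary with $t$ in a compact set.

Let $\xi_{1,n}(t)\le\cdots\le\xi_{n,n}(t)$ be the order statistics at $t$. Choose $\hat\psi_t\in\mathcal E_N$ that minimizes, up to a factor 2,

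$$\sup_{x/2\le v\le x}\big|\psi(v)-\log\xi_{n-\lfloor ne^{-v}\rfloor,n}(t)\big|$$

(arbitrarily, if one of these order statistics is not positive), and put

$$\hat Q_t(v)=\max_{x\le u\le v}\exp\hat\psi_t(u). \tag{16}$$

THEOREM 2.4. *Assume* (1), (4)–(6) *and* (15). *The estimators* (14) *and* (16) *satisfy* (12), *and hence* (13) *holds, whenever $y_n=O(\log n)$. In particular, for every $\lambda>1$,*

$$\sup_{f:\ n^{-\lambda}\le p(f)\le n^{-1}}\Big|\frac{\hat p(f)}{p(f)}-1\Big|\to0\qquad\text{a.s.} \tag{17}$$

The estimator does not depend on $\lambda$. No rate of convergence in (5) is needed, nor a quantitative oscillation bound like condition (16) of [14].

Shrinking cannot be omitted. Take known marginals and $f(t)=Q_t(\lambda\log n)$. By Corollary 2.2 and Lemma 3.3(i) below, the ratio of the classical lifting estimator to $p(f)$ tends to $(a/\lambda)^{\kappa_1+\cdots+\kappa_d}$. For a planar Gaussian field with exponential covariance, $a=1/2$ and $\lambda=2$, the risk is underestimated by a factor 16. A correction factor depending only on the level does not help, since classical lifting is consistent when $f$ is finite at a single point.

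Uniformity in $f$ also solves the design problem.

COROLLARY 2.5. *In the setting of Theorem* 2.4, *let $n^{-\lambda}\le p_n\le n^{-1}$. Let $\hat{\mathcal F}_n$ consist of the barriers with $\hat y>3\lambda\log n$ and those with $\hat y\ge x+2$ and $\hat p(f)\le p_n$. Almost surely, for every $\varepsilon>0$ and all large $n$,*

$$\{f:p(f)\le(1-\varepsilon)p_n\}\subset\hat{\mathcal F}_n\subset\{f:p(f)\le(1+\varepsilon)p_n\}.$$

Hence, for any cost function, a cheapest member of $\hat{\mathcal F}_n$ meets the standard $(1+\varepsilon)p_n$ and costs no more than any barrier meeting the standard $(1-\varepsilon)p_n$.

Our last result shows that Theorem 2.4 cannot be improved, even when the marginals and the $\kappa_j$ are known and the barrier is constant.

THEOREM 2.6. *Let $\kappa>0$. There is a distribution function $F$, with $1-F(v)=e^{-v}$ for large $v$, that has the following property. Let $y_n\ge4\log n$ and $\varepsilon_n\in(0,1/4]$ satisfy $\varepsilon_n/\log(y_n/\log n)\to0$, and let $f_n\equiv y_n$. For every sequence of estimators $\tilde p_n$ there is a field with all $F_t=F$, satisfying* (1) *and* (4)–(6) *with all $\kappa_j=\kappa$, such that*

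$$\limsup_{n\to\infty}P\{|\tilde p_n/p(f_n)-1|>\varepsilon_n\}\ge1/2.$$

With $\varepsilon_n=1/4$, this shows that consistency is impossible once $y_n/\log n\to\infty$. With $y_n=4\log n$, it shows that no rate can be guaranteed in (17). In particular, a limit distribution at a prescribed rate would need further assumptions, and we do not give one. Note also that the error in (13) is relative to $p(f)$. Events of smaller order, such as simultaneous failures at distant points under asymptotic independence, are not resolved.

EXAMPLES. Conditions (4)–(6) concern only $X$, so each of the following dependence structures may be combined with any admissible marginals. Here and below, $C$ and $c$ denote positive constants that may change from line to line.

(a) *The max-stable domain of attraction.* If all $q_j\equiv1$, then (6) is void, and (5) is equivalent to (3) by the continuous mapping theorem. So the dependence structures of [9, 14] are all included.

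(b) *Gaussian fields.* Let $Z$ be a continuous centered Gaussian field with unit variance and correlation $r$. Suppose that $c\Delta(s-t)\le1-r(s,t)\le C\Delta(s-t)$, where $\Delta(s)=\sum_j|s_j|^{\alpha_j}$ and $0<\alpha_j\le2$. Put $q_j(v)=1\wedge v^{-1/\alpha_j}$. Suppose also that, for boxes as in (5), $v\{1-r(\chi_K(s),\chi_K(s'))\}$ has a limit depending only on $t,L,s,s'$. This includes the powered exponential family and the usual locally stationary fields.

The proof of (5) is Pickands' argument. Define $u$ by $P\{Z(t)>u\}=e^{-v}$, so that $u^2\sim2v$. With $w=u(Z(t_K)-u)$ and $r_v=r(t_K,\chi_K(\cdot))$,

$$u(Z\circ\chi_K-u)=N_v-u^2(1-r_v)+wr_v,$$

where $N_v=u(Z\circ\chi_K-r_vZ(t_K))$ is independent of $w$. The covariances of $N_v$ converge, and the increments of $N_v$ and $uZ\circ\chi_K$ have variance at most $C\Delta(s-s')$. So $N_v$ converges weakly in $C(T)$, $\|N_v\|$ has uniformly Gaussian tails, and $u^2(1-r_v)$ converges uniformly.

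Further, $X-v$ is an increasing function of $u(Z-u)$, and this function tends to the identity. The density of $w$, multiplied by $e^v$, tends to $e^{-w}$ and is at most $2e^{-w}$. For $w<0$, a test function vanishing near $0$ contributes only if $\|N_v\|\ge|w|/2-C$. Conditioning on $w$ and using dominated convergence gives (5).

For (6), condition on $Z(t)=u+w/u$. Since $w$ is tight given $X(t)>v$, we may assume that $0<w\le w_0$. If $|s-t|_v>M$, then $\Delta(s-t)>M^\alpha/v$, where $\alpha=\min_j\alpha_j$. Consider the shells $\delta<\Delta(s-t)\le2\delta$ with $\delta=2^iM^\alpha/v$, $i\ge0$. For large $M$, an exceedance in such a shell requires $Z(s)-r(s,t)Z(t)\ge cu\delta$. By Dudley's entropy bound, the supremum of the left-hand side over $\Delta(s-t)\le2\delta$ has mean at most $C\sqrt\delta$. Markov's inequality and summation over $i$ give the bound $CM^{-\alpha/2}$.

(c) *Mixtures.* Let $X^\circ$ be the standardized field of (b), with limit measures $\nu^\circ_{t,L}$, and let $R$ be an independent random variable. Let $\xi(t)$ be a function of $(R,X^\circ(t))$, continuous and strictly increasing in $X^\circ(t)$, such that (1) holds. Then $X(t)>v$ if and only if $X^\circ(t)>u_v$, where $u_v\ge0$ is a function of $R$. Let $P^v$ be the law of $R$ given $X(t)>v$; it has density $e^{v-u_v}$ with respect to the law of $R$. Suppose that, under $P^v$,

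$$u_v/v\xrightarrow{d}\Theta\in(0,\infty),\qquad u_{v+z}-u_v\xrightarrow{P}z\quad\text{for all }z\in\mathbb R. \tag{18}$$

Then (5) and (6) hold with the same $q_j$.

Indeed, (6) follows by conditioning on $R$. For (5), write $\nu_{K,v}g=E^v[e^{u_v}E\{g(e^{X\circ\chi_K-v})\mid R\}]$. By (b) and (18), the bracket converges in distribution to $\nu^\circ_{t,L'}g$, where $L_j'=L_j\Theta^{\kappa_j}$. If $g(h)=0$ for $\|h\|\le e^{-z}$, then Lemma 3.1 for $X^\circ$ and a covering of $K$ bound the bracket by

$$Ce^{u_v-u_{v-z}}(1+u_{v-z}/v)^{\kappa_1+\cdots+\kappa_d}.$$

The exponential factor has $P^v$-mean $e^z$ and tends to $e^z$ in probability, so it is uniformly integrable. The event $\{u_{v-z}>2v\}$ contributes $O(e^{-v})$ to the mean of the bound. Hence $\nu_{K,v}g\to E\nu^\circ_{t,L'}g$.

The Huser–Wadsworth model [19] has the dependence structure of $\xi=\beta R+X^\circ$, with $R$ standard exponential. Here $u_v=(Q_t(v)-\beta R)_+$. If $\beta<1$, then $Q_t(v)-v$ converges and $R$ is tight under $P^v$, so (18) holds with $\Theta=1$. If $\beta=1$, then $P\{\xi(t)>z\}=(1+z)e^{-z}$, and (18) holds with $\Theta$ uniform on $(0,1)$. If $\beta>1$, then $e^{\xi/\beta}$ is a standard Pareto variable times an independent field with integrable supremum, and we are in case (a); compare the second example of [14]. So the whole family is covered, including the transition between the two dependence classes.

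The scale mixtures of [17, 21] include $\xi=RZ$ with $R>0$ and $-\log P\{R>r\}\sim c_0r^\beta$, $\beta>0$. Put $z_v=Q_t(v)$, and let $r_v$ minimize $c_0r^\beta+z_v^2/(2r^2)$. By Laplace's principle the minimum is asymptotic to $v$ and $R/r_v\to1$ under $P^v$. Hence $u_v/v\to\beta/(\beta+2)$. By Mills' ratio,

$$u_{v+z}-u_v=(1+o_P(1))\delta_v(z),\qquad\text{where }\delta_v(z)=z_v(z_{v+z}-z_v)/r_v^2.$$

For $z>0$, the identity $E^ve^{-(u_{v+z}-u_v)}=e^{-z}$ forces $\delta_v(z)\to z$. For $z<0$, use $\delta_v(z)\sim-\delta_{v+z}(-z)$. Thus (18) holds.

(d) *Inverted Brown–Resnick fields* [25]. Let $\Gamma_0<\Gamma_1<\cdots$ be the points of a unit Poisson process on $(0,\infty)$. Let the $G_i$ be independent fractional Brownian fields with variance $|s|^\alpha$, where $|\cdot|$ is the Euclidean norm. The field

$$X(s)=\min_i\Gamma_i\exp(G_i(s)+|s|^\alpha/2)$$

is stationary with standard exponential marginals [20]. Put $q_j(v)=1\wedge v^{-2/\alpha}$.

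For (5) we may take $t_K=0$. Condition on $\Gamma_0=v+w$, which has density $e^{-v-w}$, and put $\Gamma_i'=\Gamma_i-\Gamma_0$. By self-similarity, $X\circ\chi_K-v$ is distributed as the minimum over $i$ of

$$s\mapsto(v+w+\Gamma_i')\exp\big(G_i(s')/v+|s'|^\alpha/(2v^2)\big)-v,\qquad s'=(\ell_js_j/q_j(v))_j.$$

The $i$th term tends uniformly to $w+\Gamma_i'+G_i((L_js_j)_j)$. Let $a_i$ be the supremum of $|G_i|$ over a compact set containing all the $s'$, so that $a_i=O(\sqrt{\log i})$ a.s. For large $i$, the $i$th term is at least $(w+\Gamma_i')e^{-a_i}-a_i$, which tends to infinity. So only finitely many terms matter, and the minimum converges uniformly. If $w<-z<0$, the term $i=0$ can exceed $-z$ only if $a_0+1\ge-w-z$. Dominated convergence gives (5).

For (6) take $t=0$. Given $X(0)>v$, the $\Gamma_i-v$ form a unit Poisson process. Let $\delta\le|s|\le2\delta$ with $\delta\le\sqrt d$. For a suitable constant $C_0$, we have $X(s)\le v$ as soon as some $i$ satisfies $\Gamma_i-v\le v\delta^{\alpha/2}$ and $G_i(s)\le-C_0\delta^{\alpha/2}$. Cover $\{1\le|s|\le2\}$ by finitely many balls, on each of which $G_0\le-C_0$ with positive probability. By self-similarity and thinning, an exceedance in the shell has conditional probability at most $C\exp(-cv\delta^{\alpha/2})$. Summing over $\delta=2^iMv^{-2/\alpha}$ gives (6).

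**3. Proofs.** Conditions (1) and (4)–(6) are in force, except in the proof of Theorem 2.6. We start with three lemmas. For $I\subset T$, let $A(I,v)$ be the set of functions that exceed $v$ somewhere on $I$. Let $A_M(I,v)$ be the set of those that, in addition, exceed $v$ at a point whose $|\cdot|_v$-distance from $I$ is larger than $M$.

LEMMA 3.1. *Each $\nu=\nu_{t,L}$ is homogeneous: $\nu g(e^{-z}\cdot)=e^{-z}\nu g$. There are $C$ and $\varepsilon_M\to0$ such that, for each $M$, all large $v$ and all $I$ of $|\cdot|_v$-diameter at most 3,*

$$P_X(A(I,v))\le Ce^{-v},\qquad P_X(A_M(I,v))\le\varepsilon_Me^{-v}. \tag{19}$$

PROOF. We have $\nu_{K,v+z}g=e^z\nu_{K,v}g(e^{-z}\cdot)$ and $q_j(v+z)\sim q_j(v)$. So (5) gives homogeneity.

Enclose $I$ in a box $K$ with sides $1\wedge3q_j(v)$. Every sequence of such boxes with $v\to\infty$ has a subsequence along which $\nu_{K,v}$ converges to some $\nu$. This proves the first bound.

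For the second it suffices to show that $e^vP_X(A_M(I,v))\to0$ along such a subsequence when also $M\to\infty$. Given $\varepsilon>0$, choose a finite $T_0\subset T$ such that the closed set $\{h\ge0:\|h\|\ge1,\ \max_{T_0}h\le1/e\}$ has $\nu$-measure less than $\varepsilon$. For large $v$, outside an event of probability at most $\varepsilon e^{-v}$, the event $X\in A_M(I,v)$ implies that $X(t)>v-1$ for some $t\in\chi_K(T_0)$ and that $X(s)>v-1$ for some $s$ with $|s-t|_{v-1}>M/2$. By (6), this has probability $o(e^{-v})$. $\square$

Let $\mathcal G$ be the class of nondecreasing $g:[0,\infty)^T\to[0,1]$ with $g(h)=g(h\vee1)$ and $g(1)=0$.

LEMMA 3.2. *Let $\mu_n$ and $\mu_n'$ be measures on the nonnegative functions in $C(T)$ that converge to the same $\nu=\nu_{t,L}$. Then $\sup_{g\in\mathcal G}|\mu_ng-\mu_n'g|\to0$. This remains true if $\mu_n'$ is discrete and each atom $h$ is moved to a bounded function $\hat h\ge0$, provided that $\sup_{\|h\|\le B}\|\hat h-h\|\to0$ for every $B$.*

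PROOF. For $0<\varepsilon<1$ put $g_\varepsilon(h)=\varepsilon^{-1}\int_0^\varepsilon g(e^uh)\,du$. Then

$$g_\varepsilon(e^{-\varepsilon}h)\le g(h)\le g_\varepsilon(h). \tag{20}$$

If $\|h-h'\|\le\delta<1$, then $h\vee1\le(h'/(1-\delta))\vee1$, so $g(h)\le g(h'/(1-\delta))$. For $\delta<1/e$ it follows that

$$|g_\varepsilon(h)-g_\varepsilon(h')|\le\varepsilon^{-1}|\log(1-e\delta)|.$$

Thus the $g_\varepsilon$, $g\in\mathcal G$, are bounded by 1, uniformly equicontinuous, and zero for $\|h\|\le1/e$. Weak convergence is uniform over bounded equicontinuous classes [24]. So the integrals of $g_\varepsilon$ and $g_\varepsilon(e^{-\varepsilon}\cdot)$ converge uniformly in $g$. Moving the atoms changes them by at most $\nu\{\|h\|\ge B\}+o(1)$ for every $B$, hence by $o(1)$.

By (20) and homogeneity, both $\mu_ng$ and $\mu_n'g$ lie between $e^{-\varepsilon}\nu g_\varepsilon-o(1)$ and $\nu g_\varepsilon+o(1)$. Since $\nu g_\varepsilon\le\nu\{\|h\|>1/e\}$, we may let $\varepsilon\to0$. $\square$

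LEMMA 3.3. *With probability one, the following statements hold.*

(i) *There are $\eta_n\to0$ such that, for large $n$, all $t$ and all $v\in[x/3,x+2\sqrt x]$,*

$$P_n\{h(t)>v+\eta_n\}<e^{-v}<P_n\{h(t)>v-\eta_n\}. \tag{21}$$

*Moreover, $\tilde\theta_j(v)/\theta_j(v)\to1$ for $v=x/2$ and $v=x$, and likewise with $T$ in place of $T_j$.*

(ii) *After enlarging $C$ and $\varepsilon_M\to0$, the bounds* (19) *also hold for $\hat P_n$, for large $n$, all $v\in[x,x+\sqrt x]$ and all $I$ of $|\cdot|_v$-diameter at most 2.*

(iii) *Let $v\to\infty$ and $v'\in[x,x+\sqrt x]$. Let $K,K'$ be boxes with $t_K-t_{K'}\to0$, $\ell_j/q_j(v)\to L_j$ and $\ell_j'/q_j(v')\to L_j\in(0,\infty)$. Then, for $\mu=P_X$ and for $\mu=\hat P_n$,*

$$\sup_{g\in\mathcal G}\Big|\nu_{K,v}g-e^{v'}\int g\big(e^{h\circ\chi_{K'}-v'}\big)\,\mu(dh)\Big|\to0.$$

PROOF. Let $V_n=[x/4,(x+\log n)/2]$. For $v\in V_n$, $0<\varepsilon\le1$ and measurable $Y:C(T)\to[0,1]$, Bernstein's inequality gives

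$$P\{|P_nY-P_XY|>\varepsilon(P_XY+e^{-v})\}\le2\exp(-\varepsilon^2n^{(1-a)/2}/3).$$

By the Borel–Cantelli lemma, almost surely

$$P_nY=P_XY+o(P_XY+e^{-v}) \tag{22}$$

uniformly over any prescribed collection of polynomially many pairs $(Y,v)$.

Since $C(T)$ is separable, convergence of measures is determined by a sequence $g_1,g_2,\ldots$ of continuous $[0,1]$-valued functions vanishing near $0$. We use (22) for levels $v\in V_n\cap n^{-1}\mathbb Z$, boxes $K$ with vertices in $n^{-1}\mathbb Z^d$ and integers $r,M\le n$. We take for $Y$ the functions $g_r(e^{h\circ\chi_K-v})$ and the indicators of $A(K,v)$, $A_M(K,v)$ and $A(T_j,v)$. Fix an outcome for which (22) holds; the rest of the argument is deterministic.

Let $\nu^n_{K,v}$ be $\nu_{K,v}$ with $P_X$ replaced by $P_n$. By (22), it satisfies (5), with the same limits, along lattice boxes and lattice levels. For a general box $K$ and $v\in[x/3-1,x+2\sqrt x+1]$, let $K^\circ$ be the smallest lattice box containing $K$, and round $v$ down to a lattice level $v^\circ$. Then $\nu^n_{K,v}$ is $e^{v-v^\circ}$ times the image of $\nu^n_{K^\circ,v^\circ}$ under

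$$h\mapsto e^{v^\circ-v}\,h\circ\chi_{K^\circ}^{-1}\circ\chi_K.$$

As $nq_j(v)\to\infty$, the maps $\chi_{K^\circ}^{-1}\circ\chi_K$ tend uniformly to the identity. By the extended continuous mapping theorem, $\nu^n_{K,v}$ satisfies (5) for all these $K$ and $v$.

Apply Lemma 3.2, along subsequences, to $\nu_{K,v}$, $\nu^n_{K,v}$ and $g(h)=1\{h(s)>1\}$. This shows that $e^vP_n\{h(t)>v\}\to1$ uniformly in $t$ and in these $v$, which gives (21). For $v$ as in (21) we therefore have

$$X_i(t)>v+\eta_n\ \Longrightarrow\ \hat X_i(t)>v\ \Longrightarrow\ X_i(t)>v-\eta_n. \tag{23}$$

The rest of (i) follows from (22), (23) and the regular variation of $\theta_j$ and $\theta$. That regular variation comes from Corollary 2.2, whose proof does not use the present lemma.

For (ii), take a lattice level $v^\circ\in[v-1,v-\eta_n]$ and a lattice box $K^\circ\supset I$ of $|\cdot|_{v^\circ}$-diameter at most 3. By (23), for large $n$, $\hat X_i\in A(I,v)$ implies $X_i\in A(K^\circ,v^\circ)$, and $\hat X_i\in A_M(I,v)$ implies $X_i\in A_{M-4}(K^\circ,v^\circ)$. Now use (19) and (22).

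For (iii), pass to a subsequence along which $t_K$ converges. The case $\mu=P_X$ is Lemma 3.2. For $\mu=\hat P_n$, note that by (23) the truncations of $X_i$ and $\hat X_i$ to $[x/3,x+2\sqrt x]$ differ by at most $\eta_n$. Hence replacing $X_i$ by $\hat X_i$ moves the atoms of $\nu^n_{K',v'}$ in the way allowed in Lemma 3.2. $\square$

PROOF OF THEOREM 2.1. We work on the event of Lemma 3.3. Passing to subsequences, we may assume for each $j$ that either $\rho_j=m_j=1$ for all $n$, or $m_j\to\infty$ and $m_jq_j(x)\to0$. Call the $j$th axis *shrinking* if $q_j\to0$. On the other axes the first alternative holds. On a shrinking axis, (10) shows that the window length $1/(m_j\rho_j)$ is of larger order than $q_j(y)$. By (4) and (10),

$$|s-t|_v\sim|s-t|_y\sim|\varphi_W(s)-\varphi_W(t)|_{v'} \tag{24}$$

uniformly in $s\ne t$, $W$, $v\in[y,y+\sqrt y]$ and $v'\in[x,x+\sqrt x]$. Distances below refer to $|\cdot|_y$.

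Partition $T$ into *cells* by cutting the $j$th side at the multiples of $q_j(y)$ in $(0,1)$. There are $e^{o(\sqrt y)}$ cells. A window meets at most $C/\prod_jq_j(x)=e^{o(\sqrt x)}$ cells, and a cell meets at most $2^d$ windows of $\mathcal W_i$.

Fix an even integer $M$ and an integer $L>2M+3$. For $0\le l<L$, cut each shrinking axis at the points $(l+Lz)q_j(y)$, $z\in\mathbb Z$. Let $\mathcal J=\mathcal J_{i,l}$ be the common refinement of the resulting partition and $\mathcal W_i$. We call its members *pieces*, and write $\mathrm{Av}$ for the average over $i$ and $l$.

For a cell $I$, let $I^+$ be the set of points of $T$ within distance $M+1$ of $I$. For large $n$ it meets at most $3^d$ pieces. The new cuts split it for at most a fraction $d(2M+4)/L$ of the values of $l$. The windows split it for a fraction $o(1)$ of the values of $i$: an axis that is cut at all contributes at most $(2M+3)q_j(y)m_j\rho_j+1/m_j$ to this fraction. Constants $C$ below do not depend on $M$, $L$ or $n$.

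*Step 1: a pathwise inequality.* Let $V$ be $T$ or a window of $\mathcal W_i$, and replace the cells and the sets $I^+$ by their intersections with $V$. Choose real numbers $u_I\le\inf_Ib$, and let $h:V\to\mathbb R$. Call $I$ *active* if $h>u_I$ somewhere on $I$. Call an active cell *bad* if $h>u_I$ also at a point at distance larger than $M$ from $I$, and *good* otherwise.

Let $I_0$ be a good cell with the smallest $u_I$, if there is one. Every good cell contains a point where $h>u_{I_0}$. Hence all good cells lie in $I_0^+$. We claim that

$$\Big|\sum_{J\in\mathcal J,\,J\subset V}\Psi(h^J)-\Psi(h^V)\Big|\le2\cdot3^d\big(\#\{I\text{ bad}\}+\#\{I\text{ active}:I^+\text{ is split by }\mathcal J\}\big). \tag{25}$$

Let $N_h$ be the number of pieces meeting $\{h>b\}$. The left-hand side is at most $N_h$, and it is zero if $N_h\le1$. The set $\{h>b\}$ is covered by the active cells, so $N_h\le3^d(\#\{I\text{ bad}\}+1)$. If no cell is bad and $N_h\ge2$, then $I_0^+$ is split. This proves (25).

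*Step 2: the target.* Take $V=T$, $h=X$, $u_I=(\inf_Ib)\wedge(y+\sqrt y)$ and $S=\sum_Ie^{-u_I}$. By (19) and (24), $I$ is active with probability at most $Ce^{-u_I}$ and bad with probability at most $\varepsilon_Me^{-u_I}$. So (25) gives

$$\Big|E\Psi(X)-\mathrm{Av}\sum_JE\Psi(X^J)\Big|\le C(\varepsilon_M+M/L+o(1))S. \tag{26}$$

Next we show that

$$cS\le\pi(b)\le CS. \tag{27}$$

The upper bound is a union bound. For the lower bound, use Step 1 with a fixed $M_0$ such that $\varepsilon_{M_0}\le1/(2e)$. If $u_I=\inf_Ib$, choose $t\in I$ with $b(t)\le u_I+1$. The event that $X(t)>u_I+1$ and $I$ is not bad has probability at least $e^{-u_I}/(2e)$. On this event $X$ exceeds $b$ and $I$ is good. At most $(2M_0+5)^d$ cells are good at the same time, so these cells contribute at most $C\pi(b)$ to $S$. The remaining cells contribute at most $e^{o(\sqrt y)}e^{-y-\sqrt y}\le e^{-y}\le\pi(b)$.

*Step 3: the estimator.* For a window with $y_W<\infty$, let $\mu_W$ be the image of $e^{x-y_W}\mu$ under $h\mapsto h\circ\varphi_W+y_W-x$. Put $\mu_W=0$ otherwise. Use Step 1 with $V=W$ and the levels

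$$u_{I,W}=\Big(\inf_{I\cap W}b\Big)\wedge(y_W+\sqrt x).$$

Before lifting, this level equals $u_{I,W}-y_W+x\in[x,x+\sqrt x]$. By (24) and (19) or Lemma 3.3(ii), the paths for which $I\cap W$ is active have $\mu_W$-mass at most $Ce^{-u_{I,W}}$. Those for which it is bad have mass at most $\varepsilon_{M/2}e^{-u_{I,W}}$. For each $i$,

$$\sum_{W\in\mathcal W_i}e^{-y_W}\le\sum_{W\in\mathcal W_i}\sum_I\exp\Big(-\inf_{I\cap W}b\Big)\le2^dS. \tag{28}$$

Since a window meets $e^{o(\sqrt x)}$ cells, the sum of $e^{-u_{I,W}}$ over all nonempty $I\cap W$ is at most $CS$. Integrating (25), summing over $W$ and averaging, we obtain

$$\Big|\Lambda_\mu(b,\Psi)-\mathrm{Av}\sum_W\sum_{J\subset W}\int\Psi(h^J)\,\mu_W(dh)\Big|\le C(\varepsilon_{M/2}+M/L)S. \tag{29}$$

*Step 4: comparison of the pieces.* For a piece $J\subset W$, put $v=\inf_Jb$ and $v^*=(y+\sqrt y)\wedge(y_W+\sqrt x)$.

Suppose first that $v>v^*$. As $J$ meets at most $L^d$ cells, both $E\Psi(X^J)$ and $\int\Psi(h^J)\,\mu_W(dh)$ are at most $CL^de^{-v^*}$. By (28), these pieces contribute in total at most

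$$CL^d\Big(e^{o(\sqrt y)}e^{-y-\sqrt y}+e^{o(\sqrt x)}\sum_We^{-y_W-\sqrt x}\Big)=o(S).$$

Now suppose that $v\le v^*$. Choose a box $K$ with $J\subset K\subset W'$ whose sides are $Lq_j(y)$ on the shrinking axes and 1 on the others. Put $K'=\varphi_W(K)$, $v'=v-y_W+x\in[x,x+\sqrt x]$ and

$$g(h)=\Psi\big((v+\log h\circ\chi_K^{-1})^J\big).$$

Since $b\ge v$ on $J$, we have $g\in\mathcal G$. Since $\chi_{K'}=\varphi_W\circ\chi_K$,

$$E\Psi(X^J)=e^{-v}\nu_{K,v}g,\qquad\int\Psi(h^J)\,\mu_W(dh)=e^{-v}e^{v'}\int g\big(e^{h\circ\chi_{K'}-v'}\big)\,\mu(dh).$$

By (4) and (10), the sides of $K$ and $K'$ are as in Lemma 3.3(iii), and $t_K-t_{K'}\to0$. Applying that lemma to a nearly worst piece for each $n$, we see that the two terms differ by $o(e^{-v})$, uniformly in $i$, $l$ and $J$. By (28), the sum of $e^{-v}$ over the pieces is at most $2^dS$.

Hence the averages in (26) and (29) differ by $o(S)$. With (27), this yields

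$$\limsup_{n\to\infty}\frac{|\Lambda_\mu(b,\Psi)-E\Psi(X)|}{\pi(b)}\le C(\varepsilon_M+\varepsilon_{M/2}+M/L).$$

Let $L\to\infty$ and then $M\to\infty$. $\square$

PROOF OF COROLLARY 2.2. Steps 1 and 2 use only Lemma 3.1. They apply with the single window $T$, with $b\equiv y\to\infty$ and with $\Psi(h)=1\{\sup h>y\}$. Write $\bar q=\prod_jq_j(y)$. Now $S$ is of exact order $e^{-y}/\bar q$, so by (27) $\bar q\theta(y)$ stays between two positive constants. By (26), it differs by at most $C(\varepsilon_M+M/L+o(1))$ from

$$\mathrm{Av}\sum_J\bar qe^yP\Big\{\sup_JX>y\Big\}=L^{-d'}\mathrm{Av}\int_Te^yP\Big\{\sup_{J(t)}X>y\Big\}\,dt+o(1).$$

Here $d'$ is the number of shrinking axes, $J(t)$ is the piece containing $t$, and the $o(1)$ accounts for incomplete pieces at the boundary. The integrand is bounded by (19). For interior $t$ it converges by (5), because a homogeneous measure gives no mass to $\{\|h\|=1\}$. So the integral converges, and the upper and lower limits of $\bar q\theta(y)$ differ by at most $C(\varepsilon_M+M/L)$. They are therefore equal.

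The restriction of $X$ to $T_j$ satisfies (4)–(6) with $d=1$, which gives the statement on $\theta_j$. $\square$

PROOF OF THEOREM 2.3. Fix an outcome for which (12) and Theorem 2.1 hold, and write $\eta=\eta_n$. It suffices to consider an arbitrary sequence $(f,D)$ with $y=y(f)\in[x+1,y_n]$. Put $b=b_f$ and $\Psi(h)=D(t\mapsto(Q_t(h(t))-f(t))_+)$. Then $\Psi$ is a $b$-functional, $p(f,D)=E\Psi(X)$ and $p(f)=\pi(b)$.

By (12), for any barrier,

$$\text{the truncations of }\hat b\text{ and }b\text{ to }[x,2y_n]\text{ differ by at most }\eta. \tag{30}$$

In particular, $|\hat y-y|\le\eta$ and $\hat b>x$ for large $n$. Since $\hat Q_t$ is continuous on $[x,\infty)$, the map $\hat\Psi$ is a $\hat b$-functional.

We check (10) for the choice (8). If $q_j\equiv1$, then $\hat\theta_j(\hat y)$ and $\hat\theta_j(x)$ have the same finite limit, so eventually $\rho_j=m_j=1$. If $q_j\to0$, then by (12) and Corollary 2.2, $\hat\theta_j(x)$ is of exact order $1/q_j(x)$ and

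$$\hat\theta_j(\hat y)/\hat\theta_j(x)\sim q_j(x)/q_j(y)\ge1.$$

In the first case of (8) this ratio tends to 1. In the second case it equals $\rho_j$, and $m_j$ is of exact order $q_j(x)^{-1/2}$. So (10) holds, also with $y$ replaced by $\hat y$ or by $y\pm\eta$. Theorem 2.1 gives

$$\hat p(f,D)=P_X\hat\Psi+o(\pi(\hat b)). \tag{31}$$

It remains to remove the marginal estimators. By (12),

$$\Psi(h-\eta)\le\hat\Psi(h)\le\Psi(h+\eta)\qquad\text{if }\sup_Th\le2y_n.$$

By Corollary 2.2, $P\{\sup_TX>2y_n\}=o(e^{-y_n})=o(\pi(b))$. Further, (7) shows that

$$\Lambda_{P_X}(b\mp\eta,\Psi(\cdot\pm\eta))=e^{\pm\eta}\Lambda_{P_X}(b,\Psi).$$

Apply Theorem 2.1 to both sides of this identity. Taking $\Psi$ to be the indicator of an exceedance, we get $\pi(b\mp\eta)\sim\pi(b)$. For general $\Psi$ we then get $E\Psi(X\pm\eta)=E\Psi(X)+o(\pi(b))$. Therefore

$$P_X\hat\Psi=E\Psi(X)+o(\pi(b)).$$

The case $D(h)=1\{h\ne0\}$ gives $\pi(\hat b)\sim\pi(b)$. Now (13) follows from (31). $\square$

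PROOF OF THEOREM 2.4. Choose $B$ such that $2y_n\le Bx$ for large $n$. By Corollary 2.2, $\theta_j$ is regularly varying with index $\kappa_j$. By Lemma 3.3(i), $\hat\kappa_j\to\kappa_j$. The uniform convergence theorem for regularly varying functions gives $\hat\theta_j/\theta_j\to1$ uniformly on $[x,Bx]$.

For the marginals, we first show that, with $C$ depending only on $N$ and $B$,

$$\sup_{[x/2,Bx]}|\psi-\tilde\psi|\le C\sup_{[x/2,x]}|\psi-\tilde\psi|\qquad\text{for all }\psi,\tilde\psi\in\mathcal E_N. \tag{32}$$

The function $w(s)=(\psi-\tilde\psi)(xe^s)$ solves an equation $\prod_{i=1}^{2N}(d/ds-a_i)^{N+1}w=0$ with all $|a_i|\le N$. If $w\ne0$, normalize its vector of initial values at $s=0$ to have length 1. The suprema of $|w|$ over $[-\log2,\log B]$ and over $[-\log2,0]$ are continuous functions of this vector and the $a_i$, which range over a compact set. The second supremum is positive, because $w$ is analytic. This proves (32).

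All estimates in the rest of the proof are uniform in $t$. By (15), $\psi_t'(v)/\psi_t'(x)$ stays between positive constants for $v\in[x/3,2Bx]$. By (21), for $v\in[x/2,x]$, the order statistic $\xi_{n-\lfloor ne^{-v}\rfloor,n}(t)$ lies between $Q_t(v-\eta_n)$ and $Q_t(v+\eta_n)$. So its logarithm is $\psi_t(v)+o(\psi_t'(x))$.

The choice of $\hat\psi_t$ now gives $\hat\psi_t-\psi_t=o(\psi_t'(x))$ on $[x/2,x]$, and by (32) the same holds on $[x/2,Bx]$. Hence $\hat\psi_t(v)=\psi_t(v+o(1))$ there. By (15), $\exp\hat\psi_t(v)$ lies between $Q_t(v-\eta_n')$ and $Q_t(v+\eta_n')$ for some $\eta_n'\to0$. The running maximum in (16) preserves these bounds, and (12) follows.

Finally, by (2) and Corollary 2.2, $n^{-\lambda}\le p(f)\le n^{-1}$ implies $\log n\le y(f)\le2\lambda\log n$ for large $n$. This gives (17). $\square$

PROOF OF COROLLARY 2.5. Use Theorem 2.4 and (30) with $y_n=4\lambda\log n$. If $\hat y>3\lambda\log n$, then $y(f)\ge2\lambda\log n$, so $p(f)\le p_n$ by (2). If $\hat y<x+2$, then $y(f)<x+3$, so $p(f)>p_n$. In the remaining case $x+1\le y(f)\le y_n$, and (13) applies. $\square$

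PROOF OF THEOREM 2.6. Choose $2\le n_1<n_2<\cdots$ such that $y_{n_r}<2\log n_{r+1}$. Let $\sigma_r(H)$ be 0 for $H\le2\log n_r$, 1 for $H\ge y_{n_r}$, and linear in $\log H$ in between. For $\omega\in\{0,1\}^{\mathbb N}$ and $H\ge1$, put

$$q(H)=H^{-\kappa}\prod_r(1+6\varepsilon_{n_r})^{-\omega_r\sigma_r(H)},$$

and let $q=1$ on $(0,1)$. The slope of $\log q$ against $\log H$ lies in $[-\kappa-2,-\kappa]$. It tends to $-\kappa$ by the assumption on $\varepsilon_n$. So $q$ satisfies (4).

Choose $H_0\ge1$ with $2^{d+1}\int_{H_0}^\infty e^{-H}H^{d(\kappa+2)}\,dH<1$. Let $(\tau,H)$ have the subprobability density $2e^{-H}q(H)^{-d}$ on $[-1/2,3/2]^d\times(H_0,\infty)$, and let $U$ be independent and uniform on $(0,H_0)$. With $|\cdot|$ the maximum norm, define

$$e^{\xi(t)}=\max\Big\{e^U,\ e^H\Big(1-\Big(\frac{2|t-\tau|}{q(H)}\Big)^d\Big)\Big\}.$$

With the remaining probability, let $\xi\equiv U$.

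For $v<H$, the second term exceeds $e^v$ on a cube with center $\tau$ and volume $q(H)^d(1-e^{v-H})$. It therefore does so at a given $t\in T$ with probability

$$\int_{v\vee H_0}^\infty2e^{-H}(1-e^{v-H})\,dH.$$

This does not depend on $t$ or $q$, and it equals $e^{-v}$ for $v\ge H_0$. So all these fields have the same marginal distribution $F$, condition (1) holds, and $X=\xi$ wherever either exceeds $H_0$.

Take all $q_j=q$. Condition (6) holds because $\{X>v\}$ has diameter at most $q(v)$ for $v\ge H_0$. For (5), substitute $H=v+u$ and $\tau=t_K+q(v)z$. A test function $g$ contributes only for $u\ge-C$ and bounded $z$, and there $q(v)/q(v+u)\le(1+|u|)^{\kappa+2}$. By dominated convergence,

$$\nu_{K,v}g\to\iint2e^{-u}\,g\big(s\mapsto e^u(1-2^d|(L_js_j)_j-z|^d)_+\big)\,dz\,du.$$

Integrating over $\tau$, we find, for $y_n\ge H_0$,

$$p(f_n)=\int_{y_n}^\infty2e^{-H}\Big(\frac1{q(H)}+(1-e^{y_n-H})^{1/d}\Big)^d\,dH.$$

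Let $n=n_r$, and change $\omega_r$ from 0 to 1. For $H\ge y_n$ this multiplies $1/q(H)\ge1$ by $1+6\varepsilon_n$. Hence it multiplies $p(f_n)$ by at least $1+3\varepsilon_n$. Since $(1+3\varepsilon_n)(1-\varepsilon_n)>1+\varepsilon_n$, no estimate has relative error at most $\varepsilon_n$ for both values.

On the other hand, the change affects the density of $(\tau,H)$ only for $H>2\log n$. The total variation distance between the two laws of the sample is thus at most

$$Cn\int_{2\log n}^\infty e^{-H}H^{d(\kappa+2)}\,dH\to0.$$

So the two error probabilities add up to at least $1-o(1)$, uniformly in the other coordinates of $\omega$. Let the $\omega_r$ be independent fair coin tosses. Then the mean error probability at $n_r$ is at least $1/2-o(1)$. By Fatou's lemma, there is an $\omega$ for which the upper limit of the error probabilities is at least $1/2$. $\square$
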